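\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Capacity Region of the Two-user Interference Channel with a Cognitive Relay to Within Two Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Interference Channel with a Cognitive Relay (ICCR), two interfering links are helped by a third transmitter that knows both messages in advance. Dytso, Rini, Devroye and Tuninetti studied the symmetric case. They found the capacity region of the Linear Deterministic Approximation (LDA) outside the regime of moderately weak interference with weak relay links, and approximated the Gaussian capacity region to within about 5.5 and 11.7 bits in two parameter regimes. This paper removes the symmetry assumption and all restrictions on the parameters. The capacity region of every linear deterministic ICCR is determined exactly. The capacity region of the Gaussian ICCR is determined to within two bits per user for all complex channel gains, and to within two bits per receive antenna when the nodes have several antennas. The converse uses a genie that runs the code a second time with one message redrawn. For achievability it is enough that the relay adds two codewords, one for each message.
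\end{abstract}

\section{Introduction}

A base station with a wired connection to two neighboring cells can learn the data of both cells before they go on the air. It can then strengthen either transmission, or cancel the interference that one causes to the other. However, it has a single signal with which to serve two receivers, and what helps one of them may hurt the other. The Interference Channel with a Cognitive Relay (ICCR) isolates this conflict. It consists of two source-destination pairs and a relay that knows both messages non-causally. Deleting transmitters yields the Interference Channel (IC), the Broadcast Channel (BC) and the Cognitive Interference Channel (CIC), so a solution for all channel gains must cover these three models at once.

\paragraph*{Past Work}
Achievable regions for the ICCR were given in \cite{SE,SVJS,JMGC,RTDG} and outer bounds in \cite{SVJS,RTD10,RTDG}. Capacity is known under strong interference conditions \cite{RTDG}. For the Gaussian ICCR (GICCR) without cross links, a gap of three bits was proved in \cite{RTD11}; a later exact result for that subclass is discussed in \cite{DRDT}. Chaaban and Sezgin \cite{CS} studied the sum generalized degrees of freedom of the symmetric GICCR when the relay must send a scalar linear combination of the two source signals. They left the case of an unrestricted relay open.

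The closest work is that of Dytso, Rini, Devroye and Tuninetti \cite{DRDT}. Their outer bound for injective semi-deterministic channels contains a multi-letter term, which they bound separately for the GICCR and for its Linear Deterministic Approximation (LDA) \cite{ADT}. Their capacity results concern symmetric channels, in which the direct, cross and relay links have normalized strengths $1$, $\alpha$ and $\beta$. They obtain the LDA capacity region outside the regime $\beta<\alpha$, $1/2<\alpha<1$, and partial results inside it \cite[Thm.~5]{DRDT}. For the GICCR they prove gaps of about $5.5$ and $11.7$ bits per user, under conditions that correspond to $\alpha\le\beta\le1$ and to $\beta\le\alpha\le1/2$, respectively \cite[Thms.~6 and 7]{DRDT}. We are not aware of a later solution of the missing regime or of the asymmetric problem.

More is known for the three special cases. The injective deterministic IC was solved in \cite{EC}, and rank formulas for the linear case appear in \cite{XZGH}. The Gaussian IC \cite{ETW} and CIC \cite{RTD12} are known to within one bit, and constant gaps for their multi-antenna versions are given in \cite{TT,KV,RG}. For the two-user multi-antenna BC, rate splitting with linear precoding is optimal to within a constant gap \cite{LYS}.

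\paragraph*{Contributions}
\begin{enumerate}
\item We give an outer bound for every memoryless ICCR that includes $2R_1+R_2$ and $R_1+2R_2$ constraints. It needs no injectivity assumption and has no multi-letter term (Theorem~\ref{thm:general}).
\item We determine the capacity region of the linear deterministic ICCR for arbitrary matrices over a finite field, and hence that of the LDA for all six link strengths (Theorem~\ref{thm:LDA}). This settles the regime left open in \cite{DRDT}. It also corrects one claim made there about that regime (Remark~\ref{rem:correction}).
\item We determine the capacity region of every GICCR to within two bits per receive antenna (Theorem~\ref{thm:gap}). For single-antenna nodes we deduce a closed-form approximation and the generalized degrees of freedom region (Corollary~\ref{cor:closed}).
\end{enumerate}

Our genie extends those of Etkin, Tse and Wang \cite{ETW} and of Telatar and Tse \cite{TT}. The latter redraws the channel noise, and ours also redraws a message. We evaluate the bound in Gaussian noise with Hoeffding's decomposition of a function of two independent variables \cite{Hoe}. The achievable scheme is Han--Kobayashi coding \cite{HK,CMGE}, with auxiliary variables of the type used in \cite{EC,TT}.

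\paragraph*{Paper Organization}
Section~\ref{sec:models} defines the channels and Section~\ref{sec:outer} states the outer bounds. Sections~\ref{sec:LDA} and~\ref{sec:Gaussian} treat the deterministic and the Gaussian channel, and Section~\ref{sec:conclusion} lists what remains open. The Appendix proves the outer bounds and one determinant inequality.

\paragraph*{Notation}
The pair $(i,j)$ always ranges over $(1,2)$ and $(2,1)$. Logarithms are in base 2, $[x]^+=\max\{x,0\}$, and $\preceq$ is the positive semidefinite order. Gaussian vectors are proper complex.

For a list of eight numbers $\bp=(a_i,b_i,c_i,d_i)_{i=1,2}$, let $\cP(\bp)$ be the set of all $(R_1,R_2)\in\mathbb{R}^2$, of any sign, that satisfy the seven inequalities
\begin{subequations}\label{eq:P}
\begin{align}
R_i&\le b_i,\label{eq:P1}\\
R_1+R_2&\le a_i+d_j,\label{eq:P2}\\
R_1+R_2&\le c_1+c_2,\label{eq:P3}\\
2R_i+R_j&\le a_i+d_i+c_j.\label{eq:P4}
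\end{align}
\end{subequations}

For zero-mean random vectors, $\Cov(A)=\E[AA^\dagger]$, and $\Cov(A,B)$ is the covariance matrix of the stacked vector. We write $\Cov(A|B)$ for the error covariance of the best \emph{linear} estimate of $A$ from $B$. It is the least of the matrices $\Cov(A-\Lambda B)$ in the order $\preceq$. Put $\ell(A)=\log\det\Cov(A)$ and $\ell(A|B)=\log\det\Cov(A|B)$. We use the standard facts
\begin{align}
&\Cov(A,B)\preceq\gamma\Cov(A',B')\ \Longrightarrow\ \Cov(A|B)\preceq\gamma\Cov(A'|B'),\label{eq:mono}\\
&h(A|B)\le\ell(A|B)+N\log(\pi e)\quad\text{for }A\in\mathbb{C}^N,\label{eq:maxent}\\
&\det\Cov(A,B)=\det\Cov(B)\,\det\Cov(A|B).\label{eq:schur}
\end{align}
Equality holds in \eqref{eq:maxent} for jointly Gaussian vectors.

\section{Channel Models}\label{sec:models}

\subsection{The General Memoryless ICCR}
The channel is a memoryless law $\mathbb{P}_{Y_1,Y_2|X_0,X_1,X_2}$. The messages $W_1,W_2$ are independent, and $W_i$ is uniform on $[1:2^{nR_i}]$. Source $i$ sends $X_i^n(W_i)$, the relay sends $X_0^n(W_1,W_2)$, and destination $i$ estimates $W_i$ from $Y_i^n$. The capacity region $\cC$ is the closure of the set of rate pairs for which both average error probabilities can be driven to zero. It depends only on the two marginal laws of the outputs given the inputs.

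\subsection{The GICCR}
Transmitter $k\in[0:2]$ has $M_k$ antennas, destination $i$ has $N_i$ antennas, and
\begin{equation}\label{eq:GICCR}
Y_i=\bH_{ii}X_i+\bH_{ij}X_j+\bH_{i0}X_0+Z_i,\qquad Z_i\sim\mathcal{N}(0,I_{N_i}).
\end{equation}
The complex matrices $\bH_{ik}$ are arbitrary and known everywhere. The inputs satisfy $\frac1n\sum_t\E\|X_{k,t}\|^2\le1$. We take $Z_1$ and $Z_2$ independent, which does not affect $\cC$. The model of \cite{DRDT} has one antenna per node, and in that case we write $h_{ik}$ for $\bH_{ik}$.

\subsection{The Linear Deterministic ICCR and the LDA}
A linear deterministic ICCR is given by
\begin{equation}\label{eq:LD}
Y_i=\bH_{ii}X_i+\bH_{ij}X_j+\bH_{i0}X_0,
\end{equation}
where all vectors and matrices are over a finite field $\mathbb{F}$. For this model, rates and entropies are measured in units of $\log|\mathbb{F}|$ bits.

The LDA is the case $\mathbb{F}=\mathbb{F}_2$ and $\bH_{ik}=\mathbf{S}^{m-n_{ik}}$. Here the $n_{ik}$ are non-negative integers, $m$ is their maximum, and $\mathbf{S}$ is the $m\times m$ down-shift matrix. The LDA is symmetric if $n_{ii}=n_{\rm S}>0$, $n_{ij}=n_{\rm I}=\alpha n_{\rm S}$ and $n_{i0}=n_{\rm C}=\beta n_{\rm S}$. We then write $r_i=R_i/n_{\rm S}$.

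\section{Outer Bounds}\label{sec:outer}

\subsection{Outer Bound for the General Memoryless ICCR}
Let $Q,T_1,T_2,\wt T_1,\wt T_2$ be independent random variables on finite sets, with $\wt T_i$ distributed as $T_i$. Choose functions $f_0,f_1,f_2$ and let $(Y_1,Y_2)$ be the channel outputs for the inputs
\begin{equation}\label{eq:inputs}
X_1=f_1(Q,T_1),\qquad X_2=f_2(Q,T_2),\qquad X_0=f_0(Q,T_1,T_2).
\end{equation}
Let $\wt Y_j$ be the output at destination $j$ in a separate use of the channel, whose inputs are given by \eqref{eq:inputs} with $T_j$ replaced by $\wt T_j$ and with $(Q,T_i)$ unchanged. The following theorem is proved in Appendix~\ref{app:general}.

\begin{thm}\label{thm:general}
The capacity region of a memoryless ICCR is contained in the closure of the union, over all such choices, of the regions $\cP(\bp)$ with
\begin{equation}\label{eq:general}
\begin{aligned}
a_i&=I(T_i;Y_i|T_j,Y_j,Q), & b_i&=I(T_i;Y_i|T_j,Q),\\
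c_i&=I(T_1,T_2;Y_i|\wt T_j,\wt Y_j,Q),\qquad & d_i&=I(T_1,T_2;Y_i|Q).
\end{aligned}
\end{equation}
For the GICCR, the union may be restricted to choices with $\E\|X_k\|^2\le1$ for $k\in[0:2]$.
\end{thm}

The constraints \eqref{eq:P1} and \eqref{eq:P2} are of the type found in \cite{RTD10,RTDG}. The new ones are those that involve $c_i$.

In the IC converse of \cite{TT}, the information that the genie gives to one destination cancels against the interference suffered at the other. The genie in \cite{DRDT} imitates only the interference produced by a source. The relay can alter that interference, so the cancellation is incomplete and a multi-letter term remains. Our genie imitates the source and the relay together, and the cancellation is exact for every relay encoder.

We do not bound the alphabets of $T_1$ and $T_2$. They disappear in both evaluations below.

\subsection{Outer Bound for the Linear Deterministic ICCR}
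For the channel \eqref{eq:LD}, each quantity in \eqref{eq:general} is bounded by a dimension count. The proof is in Appendix~\ref{app:LD}.

\begin{thm}\label{thm:outerLD}
For the channel \eqref{eq:LD} we have $\cC\subseteq\cP(\bp^{\rm lin})$, where $\bp^{\rm lin}$ has the entries
\begin{subequations}\label{eq:ranks}
\begin{align}
a_i&=\rk\begin{bmatrix}\bH_{ii}&\bH_{i0}\\ \bH_{ji}&\bH_{j0}\end{bmatrix}-\rk\begin{bmatrix}\bH_{ji}&\bH_{j0}\end{bmatrix},\\
b_i&=\rk\begin{bmatrix}\bH_{ii}&\bH_{i0}\end{bmatrix},\\
c_i&=\rk\begin{bmatrix}\bH_{ii}&\bH_{ij}&\bH_{i0}&0\\ \bH_{ji}&0&0&\bH_{j0}\end{bmatrix}-\rk\begin{bmatrix}\bH_{ji}&\bH_{j0}\end{bmatrix},\\
d_i&=\rk\begin{bmatrix}\bH_{ii}&\bH_{ij}&\bH_{i0}\end{bmatrix}.
\end{align}
\end{subequations}
\end{thm}

\subsection{Outer Bound for the GICCR}
We split the relay signal into a part $X_{01}$ that depends on the first message, a part $X_{02}$ that depends on the second, and an uncorrelated remainder $X_{00}$.

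Formally, let $K=(K_0,K_1,K_2)$ be a triple of positive semidefinite matrices. Consider zero-mean, mutually uncorrelated vectors
\[
\sX_1=(X_1,X_{01}),\qquad \sX_2=(X_2,X_{02}),\qquad X_{00},\qquad \wt X_{00}
\]
with covariances $K_1$, $K_2$, $K_0$ and $K_0$, where $X_i\in\mathbb{C}^{M_i}$ and $X_{01},X_{02},X_{00},\wt X_{00}\in\mathbb{C}^{M_0}$. Call $K$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\E\|X_i\|^2\le1,\qquad \E\|X_{01}\|^2+\E\|X_{02}\|^2+\E\|X_{00}\|^2\le1.
\end{equation}
Let $S_{ki}=\bH_{ki}X_i+\bH_{k0}X_{0i}$ be the contribution of $\sX_i$ at destination $k\in[1:2]$. With $Z_1,Z_2$ independent of all these vectors, define $\bar\bp(K)$ by
\begin{subequations}\label{eq:bar}
\begin{align}
\bar a_i&=\ell\big(S_{ii}+\bH_{i0}X_{00}+Z_i\ \big|\ S_{ji}+\bH_{j0}X_{00}+Z_j\big),\\
\bar b_i&=\ell\big(S_{ii}+\bH_{i0}X_{00}+Z_i\big),\\
\bar c_i&=\ell\big(S_{ii}+S_{ij}+\bH_{i0}X_{00}+Z_i\ \big|\ S_{ji}+\bH_{j0}\wt X_{00}+Z_j\big),\label{eq:barc}\\
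\bar d_i&=\ell\big(S_{ii}+S_{ij}+\bH_{i0}X_{00}+Z_i\big).
\end{align}
\end{subequations}
These numbers depend only on $K$ and the channel matrices. Appendix~\ref{app:Gaussian} proves the following.

\begin{thm}\label{thm:outerG}
For the GICCR we have $\cC\subseteq\mathcal{O}:=\bigcup_{K\ \mathrm{admissible}}\cP(\bar\bp(K))$.
\end{thm}

\section{Capacity for the LDA}\label{sec:LDA}

We use one scheme for both \eqref{eq:GICCR} and \eqref{eq:LD}. Call the relay \emph{additive} if it sends
\[
X_0^n=X_{01}^n(W_1)+X_{02}^n(W_2).
\]
With an additive relay the channel is an ordinary IC, in which transmitter $i$ controls the pair $\sX_i=(X_i,X_{0i})$.

\begin{lem}\label{lem:HK}
Let $(U_1,\sX_1)$ and $(U_2,\sX_2)$ be independent, and let $X_0=X_{01}+X_{02}$. For \eqref{eq:LD}, assume finite alphabets. For \eqref{eq:GICCR}, assume that the variables are jointly Gaussian with zero mean, $\E\|X_i\|^2\le1$ and $\E\|X_{01}\|^2+\E\|X_{02}\|^2\le1$. Then every non-negative point of $\cP(\hat\bp)$ belongs to $\cC$ and is attained with an additive relay, where
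\begin{equation}\label{eq:HK}
\begin{aligned}
\hat a_i&=I(\sX_i;Y_i|U_1,U_2),\qquad & \hat b_i&=I(\sX_i;Y_i|U_j),\\
\hat c_i&=I(\sX_i,U_j;Y_i|U_i), & \hat d_i&=I(\sX_i,U_j;Y_i).
\end{aligned}
\end{equation}
\end{lem}
\begin{IEEEproof}
The non-negative part of $\cP(\hat\bp)$ is the compact form of the Han--Kobayashi inner bound \cite{CMGE}, \cite[Thm.~6.4]{EK} for the IC with inputs $\sX_1,\sX_2$. That bound also holds for Gaussian channels with average power constraints; see \cite{TT,KV}. We apply it with separate power budgets for $X_i$ and $X_{0i}$.

It remains to check the relay power. Subtract from each codebook its mean, which the destinations can add back. This does not increase any power, and it makes $X_{01}^n(W_1)$ and $X_{02}^n(W_2)$ uncorrelated. Their powers therefore add, and the total is at most one.
\end{IEEEproof}

\begin{thm}\label{thm:LDA}
The capacity region of every linear deterministic ICCR is the set of non-negative points of $\cP(\bp^{\rm lin})$, and an additive relay achieves it. For the LDA,
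\begin{subequations}\label{eq:LDA}
\begin{align}
a_i&=\tau_i-\max\{n_{ji},n_{j0}\}, & b_i&=\max\{n_{ii},n_{i0}\},\\
c_i&=\max\{n_{ij},\ n_{i0},\ n_{ii}-[n_{ji}-n_{j0}]^+\}, & d_i&=\max\{n_{ii},n_{ij},n_{i0}\},
\end{align}
where
\begin{equation}\label{eq:tau}
\tau_i=\begin{cases}\max\{n_{ii}+n_{j0},\ n_{i0}+n_{ji}\}&\text{if }n_{ii}+n_{j0}\ne n_{i0}+n_{ji},\\
\max\{n_{ii},n_{i0},n_{ji},n_{j0}\}&\text{otherwise.}\end{cases}
\end{equation}
\end{subequations}
\end{thm}
\begin{IEEEproof}
The converse is Theorem~\ref{thm:outerLD}. We note first that for matrices $F,G$ and a random vector $X$ over $\mathbb{F}$,
\begin{equation}\label{eq:dim}
H(FX|GX)\le\dim F(\ker G)=\rk\begin{bmatrix}F\\G\end{bmatrix}-\rk G,
\end{equation}
with equality when $X$ is uniform. Indeed, given $GX$, the vector $FX$ lies in a coset of $F(\ker G)$, and it is uniform on that coset when $X$ is uniform.

\emph{Achievability.} In Lemma~\ref{lem:HK} take $X_1,X_2,X_{01},X_{02}$ independent and uniform, and put $U_i=\bH_{ji}X_i+\bH_{j0}X_{0i}$. Then $Y_i=\bH_{ii}X_i+\bH_{i0}X_{0i}+U_j$ is a function of $(\sX_i,U_j)$, and $U_j$ is independent of $\sX_i$. Hence
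\begin{align*}
\hat a_i&=H(\bH_{ii}X_i+\bH_{i0}X_{0i}\,|\,\bH_{ji}X_i+\bH_{j0}X_{0i}),\\
\hat b_i&=H(\bH_{ii}X_i+\bH_{i0}X_{0i}),\\
\hat c_i&=H(\bH_{ii}X_i+\bH_{ij}X_j+\bH_{i0}X_0\,|\,\bH_{ji}X_i+\bH_{j0}X_{0i}),\\
\hat d_i&=H(\bH_{ii}X_i+\bH_{ij}X_j+\bH_{i0}X_0).
\end{align*}
The vector $(X_i,X_j,X_0,X_{0i})$ is uniform, because $X_0=X_{0i}+X_{0j}$. The equality case of \eqref{eq:dim} gives $\hat\bp=\bp^{\rm lin}$.

\emph{Evaluation for the LDA.} The image of $\mathbf{S}^{m-n}$ consists of the vectors supported on the lowest $n$ levels. This gives $b_i$ and $d_i$.

By \eqref{eq:dim}, $c_i$ is the dimension of $\bH_{ii}\mathcal{V}+\operatorname{im}\bH_{ij}+\operatorname{im}\bH_{i0}$, where $\mathcal{V}=\{x:\bH_{ji}x\in\operatorname{im}\bH_{j0}\}$. A vector lies in $\mathcal{V}$ exactly when its top $[n_{ji}-n_{j0}]^+$ bits vanish. So $\bH_{ii}\mathcal{V}$ fills the lowest $[n_{ii}-[n_{ji}-n_{j0}]^+]^+$ levels, which gives $c_i$.

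For $a_i$, identify $\mathbb{F}_2^m$ with $\mathbb{F}_2[z]/(z^m)$, so that $\mathbf{S}$ is multiplication by $z$. The block matrix in $a_i$ becomes a $2\times2$ matrix of monomials. Its determinant in $\mathbb{F}_2[z]$ is
\[
\Delta=z^{2m-n_{ii}-n_{j0}}+z^{2m-n_{i0}-n_{ji}}.
\]
Let $\nu=\max\{n_{ii},n_{i0},n_{ji},n_{j0}\}$. The entry $z^{m-\nu}$ divides the other three, so elementary row and column operations reduce the matrix to $\operatorname{diag}(z^{m-\nu},\Delta/z^{m-\nu})$. In the second case of \eqref{eq:tau} we have $\Delta=0$, and the rank over $\mathbb{F}_2$ is $\nu$. In the first case the second diagonal entry is $z^{m-(\tau_i-\nu)}$ times a unit modulo $z^m$, with $0\le\tau_i-\nu\le m$. The rank is then $\nu+(\tau_i-\nu)=\tau_i$.
\end{IEEEproof}

Regime VI of \cite{DRDT} is the symmetric LDA with $0\le\beta\le\alpha<1$. It contains all the symmetric cases left open there. In this regime the normalized values of \eqref{eq:LDA} are $a_i=1-\alpha+\beta$, $b_i=d_i=1$ and $c_i=\max\{\alpha,1-\alpha+\beta\}$, so we obtain the following.

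\begin{cor}\label{cor:VI}
For $0\le\beta\le\alpha<1$, the capacity region of the symmetric LDA is given by $0\le r_i\le1$ and
\begin{subequations}\label{eq:VI}
\begin{align}
r_1+r_2&\le\min\big\{2-\alpha+\beta,\ 2\max\{\alpha,1-\alpha+\beta\}\big\},\\
2r_i+r_j&\le2-\alpha+\beta+\max\{\alpha,1-\alpha+\beta\}.\label{eq:VIb}
\end{align}
\end{subequations}
\end{cor}

This region has a simple description. The relay does not reach the top $n_{\rm S}-n_{\rm C}$ output levels, which form an IC with direct strength $n_{\rm S}-n_{\rm C}$ and cross strength $n_{\rm I}-n_{\rm C}$. The upper bounds in Corollary~\ref{cor:VI} are those of this smaller IC, shifted by $n_{\rm C}$ bits for each user.

\begin{rem}
The outer bound of \cite{DRDT} is strictly loose whenever $0<\beta<\alpha$ and $1/2<\alpha<1$. For these parameters it reads $r_i\le1$, $r_1+r_2\le\min\{2-\alpha+\beta,2\alpha+2\beta\}$ and $2r_i+r_j\le1+\alpha+\max\{1-\alpha,\beta\}+2\beta$. At $r_1=1$ it allows $r_2=\min\{1-\alpha+\beta,2\beta\}$. In contrast, \eqref{eq:VIb} forces $r_2\le\max\{\beta,1-2\alpha+2\beta\}$, which is strictly smaller. The authors of \cite{DRDT} were thus right to suspect their converse in this regime.
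\end{rem}

\begin{rem}\label{rem:correction}
For $4\alpha-3\le\beta\le3\alpha-2$ and $\alpha<1$, the sum-capacity is stated in \cite[Thm.~5 and its proof]{DRDT} to be $2-\alpha+\beta$. Corollary~\ref{cor:VI} confirms this value. The proof there also asserts that the corner point $(1,1-\alpha+\beta)$ is achievable, and infers the whole capacity region in part of Regime VI.4. That point violates \eqref{eq:VIb}, because $\max\{\alpha,1-\alpha+\beta\}<1$. For example, for $(n_{\rm S},n_{\rm I},n_{\rm C})=(10,8,3)$ it is $(R_1,R_2)=(10,5)$, whereas $2R_1+R_2\le23$. The correct region in that range is \eqref{eq:VI}.
\end{rem}

\section{Approximate Capacity for the GICCR}\label{sec:Gaussian}

\subsection{Capacity to Within Two Bits for All Channel Gains}

\begin{thm}\label{thm:gap}
For every GICCR, $\cC\subseteq\mathcal{O}$ and
\[
(R_1,R_2)\in\mathcal{O}\ \Longrightarrow\ \big([R_1-2N_1]^+,\,[R_2-2N_2]^+\big)\in\cC.
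\]
The latter point is attained with an additive relay. In particular, the gap is at most two bits per user when the destinations have one antenna each.
\end{thm}
\begin{IEEEproof}
The inclusion is Theorem~\ref{thm:outerG}. Fix an admissible $K$ and a point $(R_1,R_2)\in\cP(\bar\bp(K))$.

\emph{a) One rate is small.} Suppose that $R_j\le2N_j$. Silence user $j$, and let source $i$ and the relay use a Gaussian codebook with the covariance of $(X_i,X_{0i}+X_{00})$. This achieves the rate $\bar b_i\ge R_i$ for user $i$. From now on we assume $R_1>2N_1$ and $R_2>2N_2$.

\emph{b) The scheme.} An additive relay has no remainder $X_{00}$, so we divide the covariance of that term equally between the users. Take independent Gaussian vectors
\[
\sX_i\sim\mathcal{N}(0,K_i),\qquad \xi_i\sim\mathcal{N}(0,\tfrac12K_0),\qquad Z_i'\sim\mathcal{N}(0,\tfrac12I_{N_i}),\qquad i\in[1:2].
\]
Apply Lemma~\ref{lem:HK} with $(X_i,X_{0i}+\xi_i)$ as the input of transmitter $i$. The power constraints hold by \eqref{eq:admissible}. Put
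\[
\wh S_{ki}=S_{ki}+\bH_{k0}\xi_i,\qquad U_i=\wh S_{ji}+Z_j',
\]
so that $Y_i=\wh S_{ii}+\wh S_{ij}+Z_i$. Given $U_j$, the noise plus interference at destination $i$ has covariance $\Omega_i=I+\Cov(\wh S_{ij}|U_j)$. Since $\wh S_{ij}-U_j=-Z_i'$,
\begin{equation}\label{eq:Omega}
I\preceq\Omega_i\preceq\tfrac32I.
\end{equation}
The quantities in \eqref{eq:HK} are
\begin{align*}
\hat a_i&=\log\frac{\det(\Omega_i+\Cov(\wh S_{ii}|U_i))}{\det\Omega_i}, &
\hat b_i&=\log\frac{\det(\Omega_i+\Cov(\wh S_{ii}))}{\det\Omega_i},\\
\hat c_i&=\ell(Y_i|U_i)-\log\det\Omega_i, &
\hat d_i&=\ell(Y_i)-\log\det\Omega_i.
\end{align*}

\emph{c) The losses in $a_i$, $b_i$ and $d_i$.} By construction,
\begin{equation}\label{eq:half}
\Cov(\wh S_{ii},U_i)\succeq\tfrac12\Cov\big(S_{ii}+\bH_{i0}X_{00},\ S_{ji}+\bH_{j0}X_{00}+Z_j\big).
\end{equation}
Let $A=\Cov(\wh S_{ii}|U_i)$ and $\bar A=\Cov(S_{ii}+\bH_{i0}X_{00}\,|\,S_{ji}+\bH_{j0}X_{00}+Z_j)$. Then $\bar a_i=\log\det(I+\bar A)$, and $A\succeq\frac12\bar A$ by \eqref{eq:mono}. Using \eqref{eq:Omega},
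\[
\hat a_i=\log\det(I+A^{1/2}\Omega_i^{-1}A^{1/2})\ge\log\det(I+\tfrac23A)\ge\log\det(I+\tfrac13\bar A)\ge\bar a_i-N_i\log3.
\]
The same argument applies to $\hat b_i$, using the upper left blocks in \eqref{eq:half}. Also $\ell(Y_i)=\bar d_i$, because $\xi_1+\xi_2$ has covariance $K_0$. Therefore
\begin{equation}\label{eq:lossabd}
\bar a_i-\hat a_i\le N_i\log3,\qquad \bar b_i-\hat b_i\le N_i\log3,\qquad \bar d_i-\hat d_i\le N_i\log\tfrac32.
\end{equation}

\emph{d) The loss in $c_i$.} This term needs a different argument. The vector $\xi_i$ occurs in both $Y_i$ and $U_i$, whereas $X_{00}$ and $\wt X_{00}$ in \eqref{eq:barc} are uncorrelated. Appendix~\ref{app:det} constructs numbers $\theta_1\in[0,N_1]$ and $\theta_2\in[0,N_2]$ such that, for both choices of $(i,j)$,
\begin{equation}\label{eq:key}
\bar c_i-\ell(Y_i|U_i)\le N_j\log\tfrac83+\theta_i-\theta_j.
\end{equation}
Together with \eqref{eq:Omega}, this gives
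\begin{equation}\label{eq:lossc}
\bar c_i-\hat c_i\le N_i\log\tfrac32+N_j\log\tfrac83+\theta_i-\theta_j.
\end{equation}

\emph{e) The gap.} By \eqref{eq:lossabd} and \eqref{eq:lossc}, replacing $\bar\bp(K)$ by $\hat\bp$ lowers the right-hand sides of \eqref{eq:P} by at most the following amounts:
\begin{align*}
\text{in \eqref{eq:P1}:}\quad&N_i\log3\le2N_i,\\
\text{in \eqref{eq:P2}:}\quad&N_i\log3+N_j\log\tfrac32\le2N_1+2N_2,\\
\text{in \eqref{eq:P3}:}\quad&(N_1+N_2)\log\big(\tfrac32\cdot\tfrac83\big)=2N_1+2N_2,\\
\text{in \eqref{eq:P4}:}\quad&N_i\log\big(3\cdot\tfrac32\cdot\tfrac83\big)+N_j\log\tfrac32+\theta_j-\theta_i
\le N_i\log12+N_j\log3\le4N_i+2N_j.
\end{align*}
In the third line the terms $\theta_1,\theta_2$ cancel. In the fourth we used $\theta_j-\theta_i\le N_j$. Thus $(R_1-2N_1,R_2-2N_2)$ is a non-negative point of $\cP(\hat\bp)$, and Lemma~\ref{lem:HK} completes the proof.
\end{IEEEproof}

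Theorem~\ref{thm:gap} limits the value of encoding the two messages jointly at the relay. No such technique, dirty paper coding included, gains more than two bits per receive antenna over an additive relay.

\subsection{A Closed Form for Single-antenna Nodes}
The union over $K$ can be removed at the cost of a further $\log3$ bits. Define $\bp^\circ$ by
\begin{align*}
a_i^\circ&=\log\left(1+\frac{|h_{ii}|^2+|h_{i0}|^2+|h_{ii}h_{j0}-h_{i0}h_{ji}|^2}{1+|h_{ji}|^2+|h_{j0}|^2}\right),\\
b_i^\circ&=\log\big(1+|h_{ii}|^2+|h_{i0}|^2\big),\\
c_i^\circ&=\log\left(1+|h_{ij}|^2+|h_{i0}|^2+\frac{|h_{ii}|^2(1+|h_{j0}|^2)}{1+|h_{ji}|^2+|h_{j0}|^2}\right),\\
d_i^\circ&=\log\big(1+|h_{ii}|^2+|h_{ij}|^2+|h_{i0}|^2\big).
\end{align*}

\begin{cor}\label{cor:closed}
For every single-antenna GICCR, $\cC\subseteq\cP(\bp^\circ)+(\log3,\log3)$. Conversely, if $(R_1,R_2)\in\cP(\bp^\circ)$, then $([R_1-2]^+,[R_2-2]^+)\in\cC$.
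\end{cor}
\begin{IEEEproof}
Let $K^\circ$ be the admissible triple with $K_0=1$ and $K_1=K_2=\operatorname{diag}(1,0)$. Direct evaluation gives $\bar\bp(K^\circ)=\bp^\circ$, so the second claim follows from Theorem~\ref{thm:gap}.

Now let $K$ be admissible. Apart from the noise, the arguments of $\bar a_i$ and $\bar b_i$ are fixed linear functions of $(X_i,X_{0i}+X_{00})$. Those of $\bar c_i$ and $\bar d_i$ are fixed linear functions of
\[
\big((X_1,X_2),\ X_{01}+X_{02}+X_{00},\ X_{0i}+\wt X_{00}\big).
\]
Each of these two vectors consists of at most three blocks, and each block has covariance $\preceq I$. By the Cauchy--Schwarz inequality, both vectors have covariance $\preceq3I$. For $K=K^\circ$ both have covariance $I$. By \eqref{eq:mono}, every entry of $\bar\bp(K)$ exceeds the corresponding entry of $\bp^\circ$ by at most $\log3$. Each constraint on $\mu_1R_1+\mu_2R_2$ in \eqref{eq:P} has $\mu_1+\mu_2$ terms on its right-hand side, so the first claim follows from Theorem~\ref{thm:outerG}.
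\end{IEEEproof}

\begin{rem}
Let $|h_{ik}|^2=\mathsf{SNR}^{n_{ik}}$, with fixed phases and real exponents $n_{ik}\ge0$. As $\mathsf{SNR}\to\infty$, the list $\bp^\circ/\log\mathsf{SNR}$ converges to \eqref{eq:LDA}, with one change. The second line of \eqref{eq:tau} now applies only if $h_{ii}h_{j0}$ and $h_{i0}h_{ji}$ agree in phase as well as in exponent, and the first line applies otherwise. By Corollary~\ref{cor:closed}, the non-negative part of the limiting region is the generalized degrees of freedom region of the GICCR. This answers the question raised at the end of \cite{CS}.
\end{rem}

\section{Conclusion}\label{sec:conclusion}
Redrawing one message in the genie's copy of the channel extends the Telatar--Tse converse to channels in which a transmitter knows both messages. An additive relay meets the resulting bound exactly on every linear deterministic ICCR, and to within two bits per receive antenna on every Gaussian ICCR. The exact Gaussian capacity region, which includes that of the Gaussian IC as a special case, is not determined here. We also do not know whether the single-antenna gap can be lowered to the one bit known for the IC and the CIC.

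\appendices

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
Fix a code of length $n$. Let $\wt W_1,\wt W_2$ be distributed as $W_1,W_2$, with all four variables independent. For each $j$, run the same code over a separate copy of the channel, with $W_j$ replaced by $\wt W_j$ and $W_i$ unchanged. Let $\wt Y_j^n$ be the output at destination $j$ in that run. The genie signal for destination $i$ is
\[
G_i=(\wt W_j,\wt Y_j^n).
\]
It has two properties:
\begin{enumerate}
\item[(i)] $(W_i,\wt W_j,\wt Y_j^n)$ has the same law as $(W_i,W_j,Y_j^n)$;
\item[(ii)] given $W_i$, the signal $G_i$ is independent of $(W_j,Y_i^n)$.
\end{enumerate}
Put $\lambda_i=I(W_i;Y_j^n|W_j)$. By (i) and the independence of the messages, $I(W_i;G_i)=\lambda_i$. By (ii), $I(W_j;Y_i^n|W_i,G_i)=\lambda_j$. Define
\begin{align*}
a_i^{(n)}&=I(W_i;Y_i^n|W_j,Y_j^n), & b_i^{(n)}&=I(W_i;Y_i^n|W_j),\\
c_i^{(n)}&=I(W_1,W_2;Y_i^n|G_i), & d_i^{(n)}&=I(W_1,W_2;Y_i^n).
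\end{align*}
All these quantities are finite, since the message sets are finite. By the chain rule, $\rho_i=I(W_i;Y_i^n)$ satisfies
\begin{subequations}
\begin{align}
\rho_i&\le b_i^{(n)},\label{eq:rb}\\
\rho_i&\le I(W_i;Y_i^n,Y_j^n|W_j)=a_i^{(n)}+\lambda_i,\label{eq:ra}\\
\rho_i&=d_i^{(n)}-\lambda_j,\label{eq:rd}\\
\rho_i&\le I(W_i;G_i)+I(W_i;Y_i^n|G_i)=\lambda_i+c_i^{(n)}-\lambda_j.\label{eq:rc}
\end{align}
\end{subequations}
The $\lambda$'s cancel in each of the following sums:
\begin{itemize}
\item \eqref{eq:ra} for user $i$ and \eqref{eq:rd} for user $j$, which gives \eqref{eq:P2};
\item \eqref{eq:rc} for both users, which gives \eqref{eq:P3};
\item \eqref{eq:ra} and \eqref{eq:rd} for user $i$ and \eqref{eq:rc} for user $j$, which gives \eqref{eq:P4}.
\end{itemize}
With \eqref{eq:rb}, this shows that $(\rho_1,\rho_2)\in\cP(\bp^{(n)})$.

Given $(W_1,W_2)$, the pair $(Y_{1,t},Y_{2,t})$ is independent of the outputs at all other times together with $(G_1,G_2)$. Moreover, $I(A;B|C,D)\le I(A;B|C)$ whenever $D\to(A,C)\to B$ is a Markov chain. Expanding $Y_i^n$ by the chain rule therefore gives
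\begin{align*}
a_i^{(n)}&\le\sum_{t=1}^nI(W_i;Y_{i,t}|W_j,Y_{j,t}), &
b_i^{(n)}&\le\sum_{t=1}^nI(W_i;Y_{i,t}|W_j),\\
c_i^{(n)}&\le\sum_{t=1}^nI(W_1,W_2;Y_{i,t}|\wt W_j,\wt Y_{j,t}), &
d_i^{(n)}&\le\sum_{t=1}^nI(W_1,W_2;Y_{i,t}).
\end{align*}
Take $Q$ uniform on $[1:n]$ and independent of everything else. Set $T_i=W_i$, $\wt T_i=\wt W_i$ and $X_k=X_{k,Q}$. These inputs have the form \eqref{eq:inputs} and inherit the power constraints of the code. The four sums equal $n$ times the quantities in \eqref{eq:general}.

By Fano's inequality, $n(R_i-\epsilon_n)\le\rho_i$, where $\epsilon_n\to0$ along any sequence of codes with vanishing error probabilities. Hence $(R_1-\epsilon_n,R_2-\epsilon_n)$ lies in the union in Theorem~\ref{thm:general}, and $(R_1,R_2)$ lies in its closure. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:outerLD}}\label{app:LD}
Consider any choice of variables in Theorem~\ref{thm:general}. Knowledge of $(Q,T_j)$ allows us to subtract the contribution of $X_j$ from both outputs. Likewise, $(Q,\wt T_j,\wt Y_j)$ determines $\bH_{ji}X_i+\bH_{j0}\wt X_0$, where $\wt X_0$ is the relay input in the channel use that produces $\wt Y_j$. Therefore
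\begin{align*}
a_i&\le H(\bH_{ii}X_i+\bH_{i0}X_0\,|\,\bH_{ji}X_i+\bH_{j0}X_0),\\
b_i&\le H(\bH_{ii}X_i+\bH_{i0}X_0),\\
c_i&\le H(\bH_{ii}X_i+\bH_{ij}X_j+\bH_{i0}X_0\,|\,\bH_{ji}X_i+\bH_{j0}\wt X_0),\\
d_i&\le H(\bH_{ii}X_i+\bH_{ij}X_j+\bH_{i0}X_0).
\end{align*}
Inequality \eqref{eq:dim} holds for every law of $(X_i,X_j,X_0,\wt X_0)$. It bounds these four entropies by the corresponding expressions in \eqref{eq:ranks}. Since $\cP(\bp^{\rm lin})$ is closed, the theorem follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:outerG}}\label{app:Gaussian}
Consider any choice of variables in Theorem~\ref{thm:general} with $\E\|X_k\|^2\le1$. Subtracting $\E[X_k|Q]$ from $X_k$ leaves \eqref{eq:general} unchanged and does not increase the powers. So we may assume $\E[X_k|Q]=0$ for all $k$. Define the Hoeffding components
\[
X_{0i}=\E[X_0|Q,T_i],\qquad X_{00}=X_0-X_{01}-X_{02}.
\]
Fix $(i,j)$, and let $\wt X_{00}$ be the function $X_{00}$ evaluated with $\wt T_j$ in place of $T_j$. We make three observations.
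\begin{itemize}
\item The vectors $\sX_1=(X_1,X_{01})$ and $\sX_2=(X_2,X_{02})$ are independent and have zero mean given $Q$. Hence they are uncorrelated.
\item We have $\E[X_{00}|Q,T_1]=\E[X_{00}|Q,T_2]=0$. Hence $X_{00}$ is uncorrelated with $\sX_1$ and $\sX_2$.
\item The vector $\wt X_{00}$ has the law of $X_{00}$, and $\E[\wt X_{00}|Q,T_1,T_2]=\E[X_{00}|Q,T_i]=0$. Hence $\wt X_{00}$ is uncorrelated with $\sX_1$, $\sX_2$ and $X_{00}$.
\end{itemize}
Thus the triple $K_0=\Cov(X_{00})$, $K_1=\Cov(\sX_1)$, $K_2=\Cov(\sX_2)$ is admissible, and these vectors have the second moments used in \eqref{eq:bar}.

The outputs are $Y_k=S_{k1}+S_{k2}+\bH_{k0}X_{00}+Z_k$, and $S_{kj}$ is a function of $(Q,T_j)$. In the same way, $\wt Y_j$ differs from $S_{ji}+\bH_{j0}\wt X_{00}+\wt Z_j$ by a function of $(Q,\wt T_j)$, where $\wt Z_j$ is an independent copy of $Z_j$. Subtracting the known terms and then dropping conditioning gives
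\begin{align*}
a_i&\le h(S_{ii}+\bH_{i0}X_{00}+Z_i\,|\,S_{ji}+\bH_{j0}X_{00}+Z_j)-h(Z_i),\\
b_i&\le h(S_{ii}+\bH_{i0}X_{00}+Z_i)-h(Z_i),\\
c_i&\le h(Y_i\,|\,S_{ji}+\bH_{j0}\wt X_{00}+\wt Z_j)-h(Z_i),\\
d_i&\le h(Y_i)-h(Z_i).
\end{align*}
By \eqref{eq:maxent}, the right-hand sides are at most $\bar a_i,\bar b_i,\bar c_i,\bar d_i$, respectively. Finally, the admissible triples form a compact set on which $\bar\bp$ is continuous. Hence $\mathcal{O}$ is closed and contains $\cC$. \hfill$\blacksquare$

\section{Proof of Inequality \eqref{eq:key}}\label{app:det}
Define
\[
L_i=\bH_{i0}K_0^{1/2},\qquad J_i=I+L_iL_i^\dagger,\qquad B_i=\Cov(S_{ij}).
\]
For $B\succeq0$, let
\[
\varphi_i(B)=\log\frac{\det(B+J_i)}{\det(B+\frac12J_i)}
=\log\det\Big(I+\tfrac12J_i^{1/2}(B+\tfrac12J_i)^{-1}J_i^{1/2}\Big).
\]
The second expression shows that $\varphi_i$ is non-negative and non-increasing in the order $\preceq$, and $\varphi_i(0)=N_i$. We set
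\[
\theta_i=\varphi_i(B_i)\in[0,N_i].
\]
By symmetry it suffices to prove \eqref{eq:key} for $(i,j)=(1,2)$.

Write $S_{11}=\Lambda S_{21}+S^\perp$ with $S^\perp$ uncorrelated with $S_{21}$. Put
\[
B=B_1+\Cov(S^\perp)\succeq B_1,\qquad F=\begin{bmatrix}\Lambda\\ I\end{bmatrix}B_2^{1/2}.
\]
The matrix $F$ has $N_2$ columns. The joint covariance of the two arguments of $\bar c_1$ is $FF^\dagger+D$, and $\Cov(Y_1,U_1)=FF^\dagger+\wh D$, where
\[
D=\begin{bmatrix}B+J_1&0\\0&J_2\end{bmatrix},\qquad
\wh D=\begin{bmatrix}B+J_1&\frac12L_1L_2^\dagger\\[2pt] \frac12L_2L_1^\dagger&\frac12J_2\end{bmatrix}.
\]
Both $D$ and $\wh D$ are positive definite, because they include the covariance of independent noise. The conditioning vectors have covariances $B_2+J_2$ and $B_2+\frac12J_2$, respectively. Thus \eqref{eq:schur} gives
\begin{equation}\label{eq:step0}
\bar c_1-\ell(Y_1|U_1)=\log\frac{\det(FF^\dagger+D)}{\det(FF^\dagger+\wh D)}-\theta_2
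=\log\frac{\det D}{\det\wh D}+\log\frac{\det(I+F^\dagger D^{-1}F)}{\det(I+F^\dagger\wh D^{-1}F)}-\theta_2.
\end{equation}

\emph{The first ratio.} Since $L_2^\dagger J_2^{-1}L_2\preceq I$, the Schur complement of $\frac12J_2$ in $\wh D$ satisfies
\[
B+J_1-\tfrac12L_1L_2^\dagger J_2^{-1}L_2L_1^\dagger\succeq B+J_1-\tfrac12L_1L_1^\dagger\succeq B+\tfrac12J_1.
\]
Hence $\det\wh D\ge2^{-N_2}\det J_2\,\det(B+\frac12J_1)$. Using $B\succeq B_1$, we obtain
\begin{equation}\label{eq:step1}
\log\frac{\det D}{\det\wh D}\le N_2+\varphi_1(B)\le N_2+\theta_1.
\end{equation}

\emph{The second ratio.} For a vector $v=(v_1,v_2)$, let $x=\|L_1^\dagger v_1\|$ and $y=\|L_2^\dagger v_2\|$. Then
\[
v^\dagger\big(\tfrac43D-\wh D\big)v\ge\tfrac13x^2-xy+\tfrac56y^2=\tfrac13\big(x-\tfrac32y\big)^2+\tfrac1{12}y^2\ge0.
\]
So $\wh D\preceq\frac43D$, and therefore $D^{-1}\preceq\frac43\wh D^{-1}$. It follows that $I+F^\dagger D^{-1}F\preceq\frac43(I+F^\dagger\wh D^{-1}F)$. These matrices have size $N_2\times N_2$, so
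\begin{equation}\label{eq:step2}
\log\frac{\det(I+F^\dagger D^{-1}F)}{\det(I+F^\dagger\wh D^{-1}F)}\le N_2\log\tfrac43.
\end{equation}
Substituting \eqref{eq:step1} and \eqref{eq:step2} into \eqref{eq:step0} yields $\bar c_1-\ell(Y_1|U_1)\le N_2\log\frac83+\theta_1-\theta_2$. \hfill$\blacksquare$

\end{document}
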